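\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\bB{{\mathbb B}}
\def\bE{{\mathbb E}}
\def\bH{{\mathbb H}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cY{{\mathcal Y}}
\def\Tr{{\rm Tr}}
\def\vol{{\rm vol}}

\title[Log-periodic terms on Kleinian sphere packings]{Non-real complex
dimensions and log-periodic terms in Spectral Gravity models on Kleinian
sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the zeta function of the radii of a Kleinian sphere packing
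has infinitely many poles off the real line. The result holds in every
dimension, for almost every M\"obius image of any packing without
tangencies whose symmetry group is transitive on the spheres. The poles
form infinitely many logarithmic chains, whose direction and spacing are
determined by the least hyperbolic distance between two spheres. It
follows that the log-periodic corrections predicted for the spectral
action of Packed Swiss Cheese Cosmologies do occur. We also evaluate the
zeta function at all non-positive integers, for circle packings and for an
explicit packing of $3$-spheres. The proofs combine the functional
equation of the scattering operator with a Gaussian approximation of its
kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

The spectral action of Chamseddine and Connes \cite{CC} turns the spectrum
of a Dirac operator into an action functional for gravity, which is read
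off from an expansion in powers of an energy scale $\Lambda$. On a smooth
manifold the exponents are integers. On a fractal they include the poles
of a geometric zeta function, the \emph{complex dimensions} of Lapidus and
van Frankenhuijsen \cite{LaFra}. A pair of non-real poles
$\alpha\pm i\beta$ gives a log-periodic term
$\Lambda^\alpha\cos(\beta\log\Lambda+\varphi)$.

\smallskip

Ball and Marcolli \cite{BaMa} applied this to Packed Swiss Cheese
Cosmologies, in which space is a packing of $3$-spheres. Fathizadeh,
Kafkoulis and Marcolli \cite{FKM} extended the model to Robertson--Walker
metrics. They expressed its expansion through the values at $4-2M$ and the
poles of the zeta function $\zeta_\cL(s)=\sum r^s$ of the radii. Poles off
the real line are the signature of fractality in these models. In
\cite{FKM} they are exhibited only for the Ford circles, which do not fill
a region, and whose zeta function is a quotient of Riemann zeta functions.
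For a packing that fills a region, both the existence of such poles and
the values at the integers were left open.

\smallskip

The natural class in which to ask these questions is that of Kleinian
packings \cite{KaKo}. Their radii have been studied mainly through the
counting problem \cite{KoOh}, \cite{KoLu}. Most recently Edwards \cite{Ed}
wrote $\zeta_\cL$, for circle packings, as a period of an Eisenstein
series, and continued it to $\Re s>1$, where all its poles are real. Trace
formulas give infinitely many resonances of the associated hyperbolic
manifolds, see for instance \cite{GuNa}. However, $\zeta_\cL$ is a single
matrix coefficient of the scattering operator, and a trace formula does
not show that any resonance survives in it. To our knowledge, no Kleinian
packing was known to have even one non-real complex dimension.

\smallskip

We prove that there are infinitely many, and we locate them. Consider a
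Kleinian packing of the $d$-sphere, $d\geq2$, without tangencies and with
a symmetry group that is transitive on the balls. Let $\ell>0$ be the
least distance between the hyperplanes of $\bH^{d+1}$ spanned by two of
its spheres. Theorem~\ref{main} shows that, for almost every bounded
M\"obius image of the packing, $\zeta_\cL$ has a chain of poles
\[
 s_{N,n}=\frac{-2\pi n+i\,(N+\frac d2)\log n}{\pi+i\ell}+c_N+o(1),
 \qquad n\to\infty,
\]
for each of infinitely many integers $N$. As a consequence, the heat trace
of the corresponding packing of round $4$-spheres has no asymptotic
expansion in real powers and logarithms (Corollary~\ref{logper}).

\smallskip

We then determine the values at the non-positive integers. In even
dimension, under a spectral condition that is empty for circle packings,
Theorem~\ref{values} gives
\[
 \zeta_\cL(-k)=\frac{1}{\overline\zeta(d+k)},\qquad k=0,1,2,\dots,
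\]
where the outer sphere has radius one and $\overline\zeta$ is the average
of the convergent series $\zeta_\cL$ over the M\"obius images of the
packing. It also shows that only finitely many poles lie in the sector
around the negative axis bounded by the direction of the chains. We verify
the condition for an explicit packing of $3$-spheres, which is generated
by six equidistant spheres and is a close substitute for the Apollonian
packing of \cite{BaMa}, \cite{FKM}.

\smallskip

The meromorphic continuation and the functional equation of the scattering
operator are known \cite{MaMe}, \cite{Pat}, \cite{Per}, \cite{PaPe},
\cite{BuOl}, and the continuation of $\zeta_\cL$ in our setting follows
from them at once. Using the functional equation to compare with an
exactly solvable end is a standard device in resonance counting
\cite{GuZw}, \cite{Bor}. Logarithmic chains are familiar from scattering
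on the line \cite{Zw}, and values at zero of related Poincar\'e series
were computed by other methods in \cite{DaRi}. The new step is to show
that poles do not cancel in $\zeta_\cL$. Along a sequence of logarithmic
curves, the rescaled zeta function converges to solutions $f_N$ of
variational problems among analytic functions that vanish to order $N$ on
a finite set. Analyticity forces $f_N\to0$, while no $f_N$ is zero. Hence
these limits differ for infinitely many consecutive $N$, and there must be
poles between the corresponding curves.

\smallskip

The results have two main limitations. They do not cover packings with
tangencies, such as the classical Apollonian gasket. Moreover, the real
parts of the poles that we find tend to $-\infty$, so that they give
corrections of high order. We do not produce non-real poles in a
prescribed vertical strip.

\section{Spectral gravity and Kleinian packings}

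\subsection{The spectral action of a packing}

Let $D$ be the Dirac operator of a closed Euclidean Robertson--Walker
spacetime, assumed invertible, and let $\cL=\{r_B\}$ be the radii of a
bounded packing. In the round scaling of \cite{FKM}, the Dirac operator of
the packed spacetime is $\cD=\bigoplus_B r_B^{-1}D$. For an even Schwartz
function $f$ and large $\Re s$, termwise integration gives
\begin{equation}\label{mellin}
 \int_0^\infty \Tr f(\cD/\Lambda)\,\Lambda^{-s-1}\,d\Lambda
 =\tilde f(s)\,\zeta_D(s)\,\zeta_\cL(s),
\end{equation}
where $\tilde f(s)=\int_0^\infty f(u)u^{s-1}du$ and
$\zeta_D(s)=\Tr|D|^{-s}$. These two functions are meromorphic on $\C$ and
have only real poles. Any log-periodic term must therefore come from
$\zeta_\cL$.

\subsection{Packings without tangencies}

Throughout the paper $d\ge2$ and $S^d=\R^d\cup\{\infty\}$.

\begin{defn}{\rm
A \emph{Kleinian packing without tangencies} is an infinite family $\cP$
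of open round balls in $S^d$, with pairwise disjoint closures, whose union
$\Omega$ is the domain of discontinuity of a convex cocompact discrete
group $G$ of M\"obius transformations. It is \emph{transitive} if $G$ acts
transitively on $\cP$.}
\end{defn}

The complement of $\Omega$ has Hausdorff dimension $\delta<d$, see
\cite{Sul}. Give each ball its hyperbolic metric $|dx|/\rho(x)$, with
volume element $dv=\rho^{-d}dx$. On the interior or the exterior of the
sphere of centre $x_0$ and radius $r$ one has
$\rho(x)=\bigl|r^2-|x-x_0|^2\bigr|/2r$. By Selberg's lemma, $G$ has a
torsion-free, orientation-preserving, normal subgroup $G_0$ of finite
index. Then
\[
 \Sigma=G_0\backslash\Omega
\]
is a closed hyperbolic $d$-manifold, possibly disconnected.

For $\xi\in\Omega$, apply a M\"obius transformation that sends $\xi$ to
$\infty$ and the ball $B_\xi\ni\xi$ to the exterior of the unit sphere.
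The other balls then pack the unit ball $\bB$. Call their radii $r_B(\xi)$
and set
\[
 \zeta_\cL(s,\xi)=\sum_{B\neq B_\xi}r_B(\xi)^s .
\]
The series converges for $\Re s\ge d$, and comparing volumes gives
$\zeta_\cL(d,\xi)=1$. It is $G$-invariant in $\xi$, so it is a function on
$\Sigma$. Up to similarity, these packings of $\bB$ are all the M\"obius
images of $\cP$ in which one ball contains $\infty$. We write
\[
 \overline\zeta(s)=\frac1{\vol(\Sigma)}\int_\Sigma\zeta_\cL(s,\xi)\,dv(\xi).
\]

Two distinct balls $B,B'$ can be moved by a M\"obius transformation to
$\{|x|<1\}$ and $\{|x|>e^l\}$, for a unique $l=\ell(B,B')>0$. This is the
distance between the hyperplanes of $\bH^{d+1}$ spanned by their
boundaries. We call the points sent to $0$ and $\infty$ the \emph{feet} of
the pair. Put
\[
 \ell=\inf_{B\ne B'}\ell(B,B'),\qquad q=e^{-\ell}.
\]
The infimum is attained, by Lemma~\ref{feet} below. We say that $\cP$ is
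\emph{balanced} if every ball is at distance $\ell$ from some other ball.
Every transitive packing is balanced.

\subsection{Examples}\label{examples}

A compact hyperbolic $(d+1)$-manifold with connected totally geodesic
boundary gives a transitive packing without tangencies. Such manifolds
exist in every dimension \cite{LoRe}.

Explicit examples come from reflection groups \cite{Max}. Let $d=2$ and
$m\ge7$, or let $d=4$ and $m=5$. The regular simplex of $\bH^{d+1}$ with
dihedral angle $2\pi/m$ has its $d+2$ vertices beyond infinity. Truncating
it along their polar hyperplanes gives a compact polytope. The orbit of
the $d+2$ corresponding balls under the Coxeter group $G=[3,\dots,3,m]$ is
a transitive packing without tangencies. If $e$ is the unit Lorentz vector
of a vertex, then $-\langle e,ge\rangle$ is non-decreasing along reduced
words $g$. So the least distance occurs between the two ends of an edge,
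and inverting the Gram matrix of the simplex gives
\[
 \cosh\ell=\frac{\cos(2\pi/m)}{d\cos(2\pi/m)-1}.
\]

\subsubsection{Circle packings}
For $d=2$ the four initial circles become tangent as $m\to\infty$. The
limiting case is the Apollonian gasket.

\subsubsection{A packing of $3$-spheres}
In $\R^4$, the Apollonian recursion on six mutually tangent spheres
produces spheres that overlap \cite{GLMWY}. Its simplex has dihedral angle
$\arccos(1/3)\approx70.5^\circ$. Separating the six spheres until this
angle is $72^\circ$ gives the genuine packing with $G=[3,3,3,3,5]$, for
which $\cosh\ell=(3+\sqrt5)/4$. We denote it by $\cP_4$.

\begin{lem}\label{gap}
For $\cP_4$, every non-constant $G$-invariant eigenfunction of the
Laplacian of $\Sigma$ has eigenvalue greater than $2$.
\end{lem}

\proof
These are the Neumann eigenfunctions of the Coxeter simplex
$T\subset\bH^4$ of the group $[3,3,3,5]$. Its longest edge is the
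circumradius $R$ of the regular $4$-simplex with dihedral angle $2\pi/5$,
and $\cosh R=1+2/\sqrt5<2$. The other vertices of $T$ see this edge at a
right angle, so $T$ lies in the ball that has this edge as a diameter. In
the Klein model centred at its midpoint, $T$ is thus a Euclidean simplex
contained in $|x|^2\le\tanh^2(R/2)<1/3$. There the hyperbolic Dirichlet
integral is at least the Euclidean one, and the volume density
$(1-|x|^2)^{-5/2}$ is at most $(3/2)^{5/2}$. The first non-zero Neumann
eigenvalue of a convex Euclidean domain is at least $\pi^2/{\rm diam}^2$,
see \cite{PaWe}. This gives the lower bound
$\frac34\pi^2(2/3)^{5/2}>2.6$.
\endproof

\section{The scattering operator}

\subsection{An invariant kernel}

For distinct $x,y\in\Omega$ set
\[
 k(x,y)=\frac{\rho(x)\rho(y)}{|x-y|^2}.
\]
This expression is M\"obius invariant. If $x,y$ lie in the same ball, at
hyperbolic distance $\varrho$, then $k(x,y)=(2\sinh(\varrho/2))^{-2}$.

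\begin{lem}\label{kernel}
Let $\ell(B,B')=l$. There are M\"obius coordinates $x\in\bB$ on $B$ and
$y\in\bB$ on $B'$, centred at the feet, in which $k=\frac14e^{-l}\chi_l$
and $dv\,dv=4^d\,\Theta^{-d}dx\,dy$, where
\[
 \Theta=(1-|x|^2)(1-|y|^2),\qquad
 \chi_l=\frac{\Theta}{1-2e^{-l}x\cdot y+e^{-2l}|x|^2|y|^2}.
\]
They satisfy
\begin{equation}\label{chibound}
 \tfrac14\Theta\le\chi_l\le\Theta^{\,1-e^{-l}}\le1 .
\end{equation}
Moreover, for $\xi\in\Omega\setminus B$ and $\Re s>d-1$,
\begin{equation}\label{cs}
 \int_Bk(\xi,y)^s\,dv(y)=c(s)\,r_B(\xi)^s,\qquad
 c(s)=2^{d-2s}\pi^{d/2}\frac{\Gamma(s-d+1)}{\Gamma(s-\frac d2+1)} .
\end{equation}
\end{lem}

\proof
Put the balls in concentric position and parametrize $B'$ by
$e^ly/|y|^2$. Substitution gives the formula for $k$. The denominator of
$\chi_l$ is at most $4$. By Bernoulli's inequality it is at least
\[
 (1-e^{-l}|x||y|)^2\ge(1-|x||y|)^{2e^{-l}}\ge\Theta^{e^{-l}}.
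\]
This proves \eqref{chibound}. In the normalization that defines
$r_B(\xi)$ we have $k(\infty,y)=\rho(y)/2$. The integral in \eqref{cs} is
then $2^{d-2s}r_B^s\int_\bB(1-|u|^2)^{s-d}du$, which is a beta integral.
\endproof

\subsection{The functional equation}

For $f\in C^\infty(\Sigma)$, viewed as a function on $\Omega$, and for
$\Re s>\delta$, put
\[
 (S(s)f)(x)=\int_\Omega k(x,y)^sf(y)\,dv(y).
\]
The singularity at $y=x$ is regularized by the usual meromorphic
continuation of the distribution $|x-y|^{-2s}$. This is the scattering
operator of $G_0\backslash\bH^{d+1}$. Its kernel is usually written
$\sum_{\gamma}|\gamma'(y)|^s|x-\gamma y|^{-2s}$, acting on densities,
which we have trivialized by powers of $\rho$. We use the following known
result, see \cite{Pat}, \cite{Per}, \cite{PaPe}, \cite{BuOl}.

\begin{thm}\label{known}
The operator $S(s)$ extends to a meromorphic family of continuous
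operators on $C^\infty(\Sigma)$, for $s\in\C$, and
\[
 S(s)S(d-s)=\kappa(s)\,{\rm Id},\qquad
 \kappa(s)=\pi^d\,
 \frac{\Gamma(\frac d2-s)\Gamma(s-\frac d2)}{\Gamma(s)\Gamma(d-s)} .
\]
\end{thm}

Equivalently, the multiple of $S(s)$ with principal symbol
$|\eta|^{2s-d}$ has its value at $d-s$ as its inverse.

For $\Re w\ge d$ we split
\[
 S(w)=S_0(w)+K(w),
\]
where $S_0$ is the integral over the ball containing $x$ and $K$ is the
integral over all other balls. By \eqref{cs} the latter converges
absolutely, and
\begin{equation}\label{K1}
 (K(w)1)(\xi)=c(w)\,\zeta_\cL(w,\xi).
\end{equation}

\subsection{The contribution of a single ball}

Let $\phi_j$ be a real orthonormal basis of eigenfunctions of the
Laplacian $\Delta\geq 0$ of $\Sigma$. Write the eigenvalues as
$\frac{(d-1)^2}4+t_j^2$. Then $t_j$ is real, except for finitely many $j$
for which it is imaginary with $|t_j|\le\frac{d-1}2$. Set
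$\nu=w-\frac{d-1}2$ and
\[
 A_w(t)=\cosh(\pi t)\,\frac{\Gamma(\nu+it)\Gamma(\nu-it)}{\Gamma(\nu)^2},
 \qquad
 b(w)=\pi^{\frac{d-1}2}\frac{\Gamma(\nu)^3}{\Gamma(w)\Gamma(2\nu)} .
\]
We also write $A_w$ for the operator $\phi_j\mapsto A_w(t_j)\phi_j$.

\begin{lem}\label{single}
For $\Re w\ge d$ we have $S_0(w)=\dfrac{b(w)}{\cos\pi\nu}\,A_w$.
\end{lem}

\proof
Let $\phi$ be an eigenfunction on $\bH^d$ with parameter $t$. Its mean
over the sphere of radius $\varrho$ about $x$ is $\phi(x)\Phi_t(\varrho)$.
The spherical function $\Phi_t$ is even and analytic in $\varrho$, entire
in $t$, and $O((1+\varrho)e^{(|\Im t|-(d-1)/2)\varrho})$. Hence
$S_0(w)\phi_j=m(w,t_j)\phi_j$, where
\[
 m(w,t)=\vol(S^{d-1})\int_0^\infty(2\sinh\tfrac\varrho2)^{-2w}\,
 \Phi_t(\varrho)\sinh^{d-1}\!\varrho\;d\varrho,
\]
regularized at $\varrho=0$. This function is meromorphic on the connected
domain $\Re\nu>|\Im t|$, which contains all the pairs $(w,t_j)$ in
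question. Where also $\Re\nu<1/2$, the integral converges absolutely. We
can compute it there by applying the kernel to the eigenfunction
$y^{(d-1)/2+it}$ of the upper half-space. Integrating first in the
horizontal variables gives
\[
 m(w,t)=\pi^{\frac{d-1}2}\frac{\Gamma(\nu)}{\Gamma(w)}
 \int_0^\infty|1-y|^{-2\nu}y^{\nu-1+it}\,dy .
\]
Splitting at $y=1$ and using the reflection formula, the last integral is
\[
 \Gamma(1-2\nu)\sum_\pm\frac{\Gamma(\nu\pm it)}{\Gamma(1-\nu\pm it)}
 =\frac{\cosh\pi t}{\cos\pi\nu}\,
 \frac{\Gamma(\nu+it)\Gamma(\nu-it)}{\Gamma(2\nu)} .
\]
The result follows by analytic continuation.
\endproof

\begin{prop}\label{reflect}
The function $\zeta_\cL(s,\xi)$ is meromorphic in $s\in\C$. The
meromorphic $C^\infty(\Sigma)$-valued function
$g(w)=\kappa(w)^{-1}S(d-w)1$ satisfies
\begin{equation}\label{Sg}
 S(w)g(w)=1 .
\end{equation}
A non-real $w$ is a pole of $g(w)(\xi)$ if and only if $d-w$ is a pole of
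$\zeta_\cL(\cdot,\xi)$. If $d$ is even, then
$\zeta_\cL(d-w,\xi)=c(w)\,g(w)(\xi)$.
\end{prop}

\proof
Equation \eqref{Sg} follows from Theorem~\ref{known}. By \eqref{K1} and
Lemma~\ref{single},
\[
 (S(s)1)(\xi)=c(s)\,\zeta_\cL(s,\xi)+m\bigl(s,i\tfrac{d-1}2\bigr).
\]
The last term has only real poles, while $c$ and $\kappa$ have only real
zeros and poles. This gives the continuation and the statement about
poles. If $d$ is even, the last term vanishes because
$\cos\frac{\pi(d-1)}2=0$, and the reflection formula gives
$\kappa(w)=c(w)c(d-w)$.
\endproof

Let $\Pi$ be the orthogonal projection onto the span of the $\phi_j$ with
$t_j\notin\R$. Let $R_w$ multiply $\phi_j$ by $1/A_w(t_j)$ if $t_j\in\R$,
and by $1$ otherwise. Thus
\begin{equation}\label{RA}
 R_wA_w=1+(A_w-1)\Pi .
\end{equation}
Define $A_\infty$ and $R_\infty$ in the same way from
$A_\infty(t)=\cosh\pi t$.

\begin{lem}\label{Rw}
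If $t\in\R$ and $\Re\nu\ge m+\frac12$, with $m\geq0$ an integer, then
\begin{equation}\label{Abound}
 |A_w(t)|^{-1}\le
 \prod_{n=0}^{m-1}\Bigl(1+\frac{t^2}{(n+\frac12)^2}\Bigr)^{-1}.
\end{equation}
As $\Re w\to\infty$, we have $A_w(t)\to A_\infty(t)$ for each $t\in\C$,
and $R_w\to R_\infty$ in norm as operators $H^{-m}(\Sigma)\to H^m(\Sigma)$
between Sobolev spaces, for every $m$.
\end{lem}

\proof
The product formulas for $\Gamma$ and $\cosh$ give
\[
 A_w(t)^{-1}=\prod_{n\ge0}\frac{1+t^2/(\nu+n)^2}{1+t^2/(n+\frac12)^2}.
\]
Since $|\nu+n|\ge n+m+\frac12$, this implies \eqref{Abound}. The product
of the numerators tends to $1$ for fixed $t$. Together with the uniform
decay \eqref{Abound}, applied with $m+1$, this gives the convergence in
norm.
\endproof

\section{Nearest neighbours and Gaussian integrals}

From now on we fix $\theta$ with $\arctan(\ell/\pi)<\theta<\pi/2$. All
limits $w\to\infty$ are taken in the sector $|\arg w|\le\theta$, and
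powers of $w$ are principal. We write $\langle f,h\rangle=\int_\Sigma
fh\,dv$, without complex conjugation.

\subsection{The closest pairs}

\begin{lem}\label{feet}
For each $l_0$, there are only finitely many $G_0$-orbits of ordered pairs
with $\ell(B,B')\le l_0$. Sending an ordered pair at distance $\ell$ to
its foot in $B$ identifies the orbits of such pairs with a non-empty
finite set $\cF\subset\Sigma$. Reversal of pairs is an involution
$p\mapsto p'$ of $\cF$ without fixed points.
\end{lem}

\proof
An element of $G_0$ that preserves $\{B,B'\}$ fixes the midpoint of the
common perpendicular of the two hyperplanes. It therefore has finite
order, so it is trivial. Unfolding gives
\begin{equation}\label{unfold}
 \langle K(w)f,h\rangle=
 \sum_{[B,B']}\int_B\int_{B'}k(x,y)^w\,h(x)f(y)\,dv(y)\,dv(x),
\end{equation}
summed over the orbits of ordered pairs. For $w=d$ and $f=h=1$ the sum is
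$c(d)\vol(\Sigma)<\infty$, by \eqref{K1}. By \eqref{chibound}, the terms
with $\ell(B,B')\le l_0$ are bounded below by a positive constant, so
there are finitely many. Finally, the foot in $B$ determines the pair,
since its image under inversion in $\partial B$ is the foot in $B'$.
\endproof

The packing is balanced exactly when $\cF$ meets every component of
$\Sigma$. For each $\{p,p'\}$ we fix a representative pair of balls, with
the coordinates of Lemma~\ref{kernel}. A function $f$ on $\Sigma$ then
pulls back to functions $f_p$ on $\bB$, with $f_p(0)=f(p)$.

For bounded functions $F,H$ on $\bB$ put
\[
 I_w(F,H)=\Bigl(\frac w\pi\Bigr)^d(1-q^2)^{d/2}
 \int_\bB\int_\bB\chi_\ell(x,y)^wF(x)H(y)\,\frac{dx\,dy}{\Theta^d}.
\]
Define a symmetric bilinear form $L_w$, and a function $X(w)$, by
\begin{gather*}
 \langle K(w)f,h\rangle=Y(w)\,L_w(f,h),\qquad
 X(w)=\frac{Y(w)\cos\pi\nu}{b(w)},\\
 Y(w)=4^{d-w}e^{-\ell w}(\pi/w)^d(1-q^2)^{-d/2}.
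\end{gather*}
We also regard $L_w$ as the operator $K(w)/Y(w)$.

\begin{lem}\label{split}
We have
\begin{equation}\label{SAL}
 S(w)=\frac{b(w)}{\cos\pi\nu}\bigl(A_w+X(w)L_w\bigr).
\end{equation}
There is $\eta>0$ such that, as $w\to\infty$,
\begin{gather}
 L_w(f,h)=\sum_{p\in\cF}I_w(h_p,f_{p'})
 +O\bigl(e^{-\eta|w|}\|f\|_\infty\|h\|_\infty\bigr),\label{Lw}\\
 X(w)=(1+o(1))\Bigl(\frac{4\pi}{(1-q^2)\,w}\Bigr)^{d/2}
 e^{-\ell w}\cos\pi\nu .\label{Xw}
\end{gather}
\end{lem}

\proof
Equation \eqref{SAL} restates Lemma~\ref{single}. The pairs at distance
$\ell$ in \eqref{unfold} give the sum in \eqref{Lw}. By Lemma~\ref{feet},
all other pairs are at distance at least some $\ell_1>\ell$. On them
$|k^w|\le(e^{-\ell_1}/4)^{\Re w-d}k^d$, by \eqref{chibound}, and $k^d$ has
finite total integral. This proves \eqref{Lw}. The duplication formula and
Stirling's formula give $b(w)\sim2^d4^{-w}(\pi/w)^{d/2}$, and \eqref{Xw}
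follows.
\endproof

\subsection{Gaussian moments}

Let $(U,V)$ be the Gaussian vector in $\R^d\times\R^d$ with density
proportional to $\exp(-|u|^2-|v|^2+2q\,u\cdot v)$. Its cross-covariance is
$\bE(U_iV_j)=\mu\,\delta_{ij}$, where $\mu=q/(2(1-q^2))>0$.

\begin{lem}\label{moments}
If $|F(x)|\le|x|^m$ and $|H(y)|\le|y|^n$ on $\bB$, then
$|I_w(F,H)|\le C_{m,n}|w|^{-(m+n)/2}$ for large $w$. For multi-indices
$\alpha,\beta$,
\[
 w^{(|\alpha|+|\beta|)/2}\,I_w(x^\alpha,y^\beta)\longrightarrow
 \bE(U^\alpha V^\beta)\qquad(w\to\infty).
\]
\end{lem}

\proof
By \eqref{chibound}, for large $w$,
\[
 |\chi_\ell^w|\,\Theta^{-d}\le
 \exp\bigl(-\tfrac12(1-q)\,|w|\cos\theta\,(|x|^2+|y|^2)\bigr).
\]
This gives the bound. Near the origin,
\[
 \log\chi_\ell=-|x|^2-|y|^2+2q\,x\cdot y+O(|x|^4+|y|^4).
\]
Substitute $(x,y)=|w|^{-1/2}(u,v)$ and use dominated convergence, along
any sequence on which $w/|w|$ tends to a limit $\omega$. We obtain
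\[
 \frac{(1-q^2)^{d/2}}{\pi^d}\,\omega^{d+(|\alpha|+|\beta|)/2}
 \iint e^{-\omega(|u|^2+|v|^2-2q\,u\cdot v)}u^\alpha v^\beta\,du\,dv .
\]
For $\omega>0$ this equals $\bE(U^\alpha V^\beta)$, by scaling. By
analytic continuation the same holds whenever $\Re\omega>0$.
\endproof

Fix $N\ge0$. Let $\cJ$ be the space of vectors $u=(u_{p,\alpha})$, indexed
by $p\in\cF$ and $|\alpha|\le N$, with the standard bilinear pairing
$u\cdot v$. Let $\pi_N$ be the projection onto the coordinates with
$|\alpha|=N$. Define symmetric matrices $M$ on $\cJ$ and $Q$ on $\pi_N\cJ$
by
\[
 u\cdot Mv=\sum_{p,\alpha,\beta}\bE(U^\alpha V^\beta)\,
 u_{p,\alpha}v_{p',\beta},\qquad
 u\cdot Qv=\mu^N\sum_{p,\,|\alpha|=N}\alpha!\,u_{p,\alpha}v_{p',\alpha}.
\]
The matrix $Q$ is invertible. The next statement is a form of Mehler's
formula.

\begin{lem}\label{mehler}
The matrix $M$ is invertible, and $\pi_NM^{-1}\pi_N=Q^{-1}\pi_N$.
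\end{lem}

\proof
Define monic Hermite polynomials by
$\sum_\alpha H_\alpha(u)\lambda^\alpha/\alpha!
=e^{\lambda\cdot u}/\bE(e^{\lambda\cdot U})$. The product of this series
at $(U,\lambda)$ and at $(V,\lambda')$ has expectation
$e^{\mu\lambda\cdot\lambda'}$. Hence
$\bE(H_\alpha(U)H_\beta(V))=\delta_{\alpha\beta}\,\alpha!\,\mu^{|\alpha|}$.
Thus $M=T^t\widetilde MT$, where $T$ converts monomial coefficients into
Hermite coefficients, and $\widetilde M$ is invertible, preserves the
degree, and has top block $Q$. The conversion does not change the
coefficients of top degree, so $\pi_NT^{-1}=\pi_N$. The result follows
from $M^{-1}=T^{-1}\widetilde M^{-1}(T^{-1})^t$.
\endproof

\section{The limiting problems}

In this section we assume that $\cP$ is balanced. We study the equation
$(A_w+XL_w)f=1$ when $X$ has the size of $w^N$.

\subsection{Analytic functions with vanishing jets}

Let $E$ be the Hilbert space of functions $f=\sum_j\hat f_j\phi_j$ with
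\[
 \|f\|_E^2=\sum_{t_j\in\R}\cosh(\pi t_j)\,|\hat f_j|^2
 +\sum_{t_j\notin\R}|\hat f_j|^2<\infty .
\]
It embeds continuously in $C^\infty(\Sigma)$. Its elements satisfy
$\|\Delta^nf\|_{L^2}\le C^{n+1}(2n)!$ for all $n$, so they are real
analytic by the theorem of Kotake and Narasimhan \cite{KoNa}. On $E$ we
consider the bilinear form
\[
 A(f,h)=\sum_j\cosh(\pi t_j)\,\hat f_j\hat h_j .
\]
Let $Jf\in\cJ$ be the vector of Taylor coefficients at $0$, up to order
$N$, of the functions $f_p$. Set
\[
 V_N=\{f\in E:\ f_p(x)=O(|x|^N)\text{ for all }p\in\cF\}.
\]

Finite sums of eigenfunctions are dense in $C^\infty(\Sigma)$. Hence, on
each component of $\Sigma$, the jets of order $N$ at the points of $\cF$
and the integral of an element of $E$ can be prescribed independently. In
particular $J:E\to\cJ$ is onto, and $J$ maps $V_N$ onto $\pi_N\cJ$ with
kernel $V_{N+1}$.

\begin{lem}\label{fN}
There is $N_0$ such that, for $N\ge N_0$, we have
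$A(f,\bar f)\ge\frac12\|f\|_E^2$ on $V_N$. Let $f_N\in V_N$ be the unique
solution of
\[
 A(f_N,h)=\langle1,h\rangle\quad\text{for all }h\in V_N .
\]
Then $f_N$ is real analytic and does not vanish identically on any
component of $\Sigma$, and $f_N\to0$ uniformly as $N\to\infty$.
\end{lem}

\proof
Since $\cF$ meets every component, analyticity gives $\bigcap_NV_N=0$. The
orthogonal projections onto the decreasing subspaces $V_N$ therefore tend
strongly to zero. Consequently, the norm on $V_N$ of any fixed bounded
functional on $E$ tends to zero.

The difference $A(f,\bar f)-\|f\|_E^2$ is a Hermitian form in finitely
many such functionals, which gives the lower bound. Applying the same
observation to $h\mapsto\langle1,h\rangle$ gives $\|f_N\|_E\to0$. Finally,
each component supports some $h\in V_N$ with $\langle1,h\rangle=1$. If
$f_N$ vanished on that component, then $A(f_N,h)$ would be zero, because
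functions of $\Delta$ act separately on the components.
\endproof

\begin{lem}\label{rational}
Let $N\ge N_0$. There is a finite set $Z_N\subset\R\setminus\{0\}$ such
that, for $z\in\C\setminus Z_N$, there is a unique $u\in V_N$ with
\begin{equation}\label{limit}
 A(u,h)+z\,Ju\cdot QJh=\langle1,h\rangle\quad\text{for all }h\in V_N .
\end{equation}
It has the form
\[
 u_N(z)=f_{N+1}+\sum_{z_0\in Z_N}\frac{\psi_{z_0}}{1-z/z_0},
 \qquad \sum_{z_0\in Z_N}\psi_{z_0}=f_N-f_{N+1}.
\]
In particular, if $f_N(\xi)\neq f_{N+1}(\xi)$, then $z\mapsto u_N(z)(\xi)$
has a simple pole at a point of $Z_N$.
\end{lem}

\proof
Define $T$ on $V_N$ by $A(Tu,h)=Ju\cdot QJh$. The forms are real and
symmetric, so $T$ is self-adjoint for the inner product $A(u,\bar h)$. It
has finite rank, and its kernel is $V_{N+1}$ because $Q$ is invertible.
Equation \eqref{limit} reads $(1+zT)u=f_N$. Let $Z_N$ consist of the
numbers $-1/\lambda$, for the non-zero eigenvalues $\lambda$ of $T$, and
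decompose $f_N$ into eigenvectors. Its component in $\ker T$ is its
$A$-orthogonal projection onto $V_{N+1}$, which is $f_{N+1}$.
\endproof

\subsection{Convergence to the limiting problems}

\begin{prop}\label{converge}
Let $N\ge N_0$, let $z$ range over a compact subset of
$\C\setminus(Z_N\cup\{0\})$, and let $\varepsilon>0$. For all sufficiently
large $w$, uniformly in $z$, any solution $f\in C^\infty(\Sigma)$ of
\begin{equation}\label{eqN}
 (A_w+zw^NL_w)f=1
\end{equation}
satisfies $\|f-u_N(z)\|_\infty<\varepsilon$.
\end{prop}

\proof
Put $\cY=C^{N+1}(\Sigma)$. We first separate the large part of $w^NL_w$.
Choose a linear map $\iota:\cJ\to C^\infty(\Sigma)$ such that
$(\iota u)_p(x)=\sum_\alpha u_{p,\alpha}x^\alpha$ near $x=0$. Let $D_w$ be
the diagonal matrix on $\cJ$ with entries $w^{(|\alpha|-N)/2}$, so that
$D_w\to\pi_N$. Write $f^\circ=f-\iota Jf$. On all of $\bB$, and uniformly
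for $|w|\geq1$, we have
\begin{gather*}
 (\iota D_wu)_p(x)=w^{-N/2}\sum_\alpha u_{p,\alpha}\,(w^{1/2}x)^\alpha
 +O(|u|\,|x|^{N+1}),\\
 f^\circ_p(x)=O(\|f\|_\cY\,|x|^{N+1}).
\end{gather*}
By \eqref{Lw} and Lemma~\ref{moments}, it follows that
\begin{align*}
 w^NL_w(\iota D_wu,\iota D_wv)&=u\cdot M_wv,& &M_w\to M,\\
 w^NL_w(\iota D_wu,f^\circ)&=u\cdot\beta_wf,&
 &\|\beta_w\|_{\cY\to\cJ}=O(|w|^{-1/2}),
\end{align*}
and that $w^NL_w(f^\circ,h^\circ)=O(|w|^{-1}\|f\|_\cY\|h\|_\cY)$. The
matrix $M_w$ is symmetric. It is invertible for large $w$, by
Lemma~\ref{mehler}. Set
\begin{gather*}
 J_w=J+D_wM_w^{-1}\beta_w,\qquad C_w=D_wM_w^{-1}D_w,\\
 \gamma_w(f,h)=w^NL_w(f^\circ,h^\circ)-\beta_wf\cdot M_w^{-1}\beta_wh .
\end{gather*}
Writing $f=\iota D_w(D_w^{-1}Jf)+f^\circ$, and likewise for $h$, and
completing the square, we obtain
\begin{equation}\label{square}
 w^NL_w(f,h)=J_wh\cdot C_w^{-1}J_wf+\gamma_w(f,h).
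\end{equation}
In norm, $J_w\to J$ and $\gamma_w\to0$. By Lemma~\ref{mehler},
$C_w\to Q^{-1}\pi_N$.

\smallskip

Now let $f$ solve \eqref{eqN}, and put $\lambda=zC_w^{-1}J_wf\in\cJ$.
Regard $\gamma_w$ as a map $\cY\to\cY^*$, and let $J_w^t:\cJ\to\cY^*$ be
the transpose of $J_w$. By \eqref{square}, the following holds in the
sense of distributions:
\[
 A_wf+J_w^t\lambda+z\gamma_wf=1 .
\]
Apply $R_w$ and use \eqref{RA}. This gives $\cT_w(f,\lambda)=(R_w1,0)$,
where
\[
 \cT_w(f,\lambda)=\bigl(f+(A_w-1)\Pi f+R_w(J_w^t\lambda+z\gamma_wf),\ \
 zJ_wf-C_w\lambda\bigr).
\]
By Lemma~\ref{Rw} and the Sobolev embedding, $R_w\to R_\infty$ in norm as
maps $\cY^*\to\cY$. Hence $\cT_w$ converges in operator norm on
$\cY\oplus\cJ$, uniformly in $z$, to
\[
 \cT_\infty(f,\lambda)=\bigl(f+(A_\infty-1)\Pi f+R_\infty J^t\lambda,\ \
 zJf-Q^{-1}\pi_N\lambda\bigr).
\]
This is the identity plus an operator of finite rank.

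\smallskip

Suppose that $\cT_\infty(f,\lambda)=(\epsilon R_\infty1,0)$, with
$\epsilon\in\{0,1\}$. The operator $R_\infty$ maps distributions into $E$,
so $f\in E$. The first component of the equation then says that
\begin{equation}\label{lagrange}
 A(f,h)+\lambda\cdot Jh=\epsilon\langle1,h\rangle
 \quad\text{for all }h\in E .
\end{equation}
Since $z\ne0$, the second component says that $f\in V_N$ and
$\pi_N\lambda=zQJf$. Taking $h\in V_N$ in \eqref{lagrange} gives
\eqref{limit}, with its right-hand side multiplied by $\epsilon$. By
Lemma~\ref{rational}, $f=\epsilon\,u_N(z)$.

For $\epsilon=0$ we get $f=0$. Then $\lambda=0$ by \eqref{lagrange},
because $J$ is onto. Thus $\cT_\infty$ is injective, hence invertible, and
its inverse depends continuously on $z$. It follows that $\cT_w$ is
invertible for large $w$, and that $\cT_w^{-1}(R_w1,0)$ converges to
$\cT_\infty^{-1}(R_\infty1,0)$, uniformly in $z$. By the case
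$\epsilon=1$, the first component of this limit is $u_N(z)$.
\endproof

\section{Complex dimensions and the spectral action}

\subsection{Poles off the real line}

By a \emph{proper analytic subset} of $\Sigma$ we mean the zero set of a
real analytic function that does not vanish identically on any component.
Such a set is nowhere dense and has measure zero.

\begin{thm}\label{main}
Let $\cP$ be a balanced Kleinian packing of $S^d$ without tangencies, for
instance a transitive one. There is a countable union $\cE$ of proper
analytic subsets of $\Sigma$ with the following property. For every
$\xi\notin\cE$ there are infinitely many integers $N\ge0$, and constants
$c_N\in\C$, such that $\zeta_\cL(s,\xi)$ has a sequence of poles
\begin{equation}\label{chain}
 s_{N,n}=\frac{-2\pi n+i\,(N+\frac d2)\log n}{\pi+i\ell}+c_N+o(1),
 \qquad n\to\infty .
\end{equation}
In particular,
\[
 \lim_{R\to\infty}\frac1R\,\#\{\text{non-real poles $s$ of }
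 \zeta_\cL(\cdot,\xi)\text{ with }|s|\le R\}=\infty .
\]
For $\xi$ outside a single proper analytic subset, there is at least one
sequence \eqref{chain}.
\end{thm}

\proof
Let $\cE$ be the union of the zero sets of the $f_N$, for $N\ge N_0$. If
$\xi\notin\cE$, then $f_N(\xi)$ is never zero and tends to zero, by
Lemma~\ref{fN}. Hence
\begin{equation}\label{jump}
 f_N(\xi)\ne f_{N+1}(\xi)
\end{equation}
for infinitely many $N$. If we only know that $f_{N_0}(\xi)\neq0$, then
\eqref{jump} still holds for at least one $N\geq N_0$.

Fix such an $N$. By Lemma~\ref{rational}, $u_N(z)(\xi)$ has a simple pole
at some $z_0\neq0$. Put
\[
 \tilde g(w)=\frac{b(w)}{\cos\pi\nu}\,g(w),\qquad z(w)=w^{-N}X(w).
\]
By \eqref{Sg} and \eqref{SAL}, $\tilde g(w)$ solves \eqref{eqN} with
$z=z(w)$, at every non-real $w$ with $\Re w\ge d$ where $g$ is regular.

As $\Im w\to+\infty$ we have $\cos\pi\nu\sim\frac12e^{-i\pi\nu}$. So
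\eqref{Xw} gives
\[
 z(w)\sim C_0\,w^{-N-d/2}\,e^{-(\ell+i\pi)w}
\]
for a constant $C_0\neq0$. Let $\omega=2\pi/(\pi-i\ell)$, which has
argument $\arctan(\ell/\pi)$. Choose $c'\in\C$ with
$C_0\,\omega^{-N-d/2}e^{-(\ell+i\pi)c'}=z_0$, and set
\[
 w_n=\frac{2\pi n+i\,(N+\frac d2)\log n}{\pi-i\ell}+c' .
\]
Then $w_n\sim n\omega$, so $w_n$ lies in our sector for large $n$. Since
$\ell+i\pi=i(\pi-i\ell)$, we find that
\[
 z(w_n+\tau)\longrightarrow z_0\,e^{-(\ell+i\pi)\tau}\qquad(n\to\infty),
\]
locally uniformly in $\tau\in\C$.

Take $\varepsilon>0$ so small that $z_0e^{-(\ell+i\pi)\tau}\notin Z_N$ for
$0<|\tau|\le2\varepsilon$. On the annulus
$\varepsilon/2\le|\tau|\le2\varepsilon$, Proposition~\ref{converge} gives
\[
 \tilde g(w_n+\tau)(\xi)\longrightarrow
 u_N\bigl(z_0e^{-(\ell+i\pi)\tau}\bigr)(\xi),
\]
uniformly off the poles of $g$. For large $n$ the meromorphic function on
the left is therefore bounded in the interior of the annulus, so it has no
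poles there. The function on the right has a simple pole at $\tau=0$, and
no other singularity in $|\tau|\le\varepsilon$. Its integral over the
circle $|\tau|=\varepsilon$ is thus non-zero. The same is then true of the
function on the left for all large $n$, which must have a pole inside the
circle.

Since $\varepsilon$ can be arbitrarily small, $g(w)(\xi)$ has poles at
points $w_n+o(1)$. By Proposition~\ref{reflect}, $\zeta_\cL(\cdot,\xi)$
has poles at $d-w_n+o(1)$. It is real for large real $s$, so it also has
the complex conjugate poles. These are \eqref{chain}.

Finally,
$\Im((\pi+i\ell)s_{N,n})=(N+\frac d2)\log|s_{N,n}|+O_N(1)$. Hence
sequences with different $N$ are eventually disjoint. Each has
$(1+o(1))R/|\omega|$ distinct terms in $|s|\le R$, which proves the
counting statement.
\endproof

\subsection{Values at the non-positive integers}

\begin{thm}\label{values}
Let $d$ be even, and let $\cP$ be a transitive Kleinian packing without
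tangencies. Assume that $\Delta$ has no $G$-invariant eigenfunction with
eigenvalue $j(d-1-j)$, for any integer $1\le j<d/2$. Then, for every
$\xi\in\Sigma$, the function $\zeta_\cL(s,\xi)$ is regular at
$s=0,-1,-2,\dots$, and
\[
 \zeta_\cL(-k,\xi)=\frac1{\overline\zeta(d+k)} .
\]
In particular $\zeta_\cL(0,\xi)=1$. Moreover,
$\zeta_\cL(s,\xi)\,\overline\zeta(d-s)\to1$ as $s\to\infty$ in the sector
$|\Im s|\le\frac\ell\pi(d-\Re s)$, and this sector contains only finitely
many poles.
\end{thm}

The assumption is empty for $d=2$. It holds for $\cP_4$, by
Lemma~\ref{gap}.

\proof
We treat two limits together:
\begin{itemize}
\item[(i)] $w$ is real and decreases to $d+k$;
\item[(ii)] $w\to\infty$ with $|\Im w|\le\frac\ell\pi\Re w$.
\end{itemize}
We omit the discrete set where $g$ has a pole or $\cos\pi\nu=0$. By
Proposition~\ref{reflect}, the $G$-invariant function
$u=\zeta_\cL(d-w,\cdot)$ satisfies
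\begin{equation}\label{evenEq}
 \frac{b(w)}{\cos\pi\nu}A_wu+K(w)u=c(w).
\end{equation}
Write $u=\beta+f$, with $\beta$ constant and $\langle f,1\rangle=0$.

The zeros of $\cosh\pi t_j$ correspond to the eigenvalues $j'(d-1-j')$
with $0\le j'<d/2$. By transitivity and by our assumption, the only
$G$-invariant functions killed by $A_w$ are therefore the constants. Let
$R'_w$ be the inverse of $A_w$ on invariant functions of mean zero,
extended by zero on the constants. Equation \eqref{evenEq} gives
\[
 f=-\frac{\cos\pi\nu}{b(w)}\,R'_wK(w)u=-X(w)\,R'_wL_wu .
\]

In case (i), $\cos\pi\nu\to0$ and $K(w)$ stays bounded on $L^\infty$. By
\eqref{Abound} with $m=d/2$, the operator $R'_w$ stays bounded from $L^2$
to $H^d\subset C^0$. In case (ii), $X(w)=O(|w|^{-d/2})$ by \eqref{Xw}, and
$|L_w(u,h)|\le C\|u\|_\infty\|h\|_\infty$ by \eqref{Lw} and
Lemma~\ref{moments}. By Lemma~\ref{Rw}, $R'_w$ stays bounded from $H^{-d}$
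to $H^d$. In both cases we obtain $\|f\|_\infty=o(\|u\|_\infty)$, and
hence $\|f\|_\infty=o(|\beta|)$.

Now integrate \eqref{evenEq} over $\Sigma$. Since $A_w1=0$, this gives
\[
 \beta\langle K(w)1,1\rangle+\langle K(w)f,1\rangle=c(w)\vol(\Sigma).
\]
In both cases
$|\langle K(w)f,1\rangle|\le C|\langle K(w)1,1\rangle|\,\|f\|_\infty$. In
case (i) this is because the kernel is positive, and in case (ii) because
$L_w(1,1)\to\#\cF\neq0$. By \eqref{K1},
$\langle K(w)1,1\rangle=c(w)\vol(\Sigma)\overline\zeta(w)$. It follows
that $\beta\,\overline\zeta(w)\to1$, and so $u\,\overline\zeta(w)\to1$
uniformly on $\Sigma$.

In case (i), the meromorphic function $\zeta_\cL(s,\xi)$ thus has the
finite limit $1/\overline\zeta(d+k)$ as $s$ increases to $-k$, so it is
regular there with that value. In case (ii), $\overline\zeta(w)$ is
non-zero for large $w$, so $u$ is bounded near each large omitted point.
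These points are therefore not poles, and the limit extends to them by
continuity.
\endproof

\begin{rem}{\rm
Under the assumptions of Theorem~\ref{values}, and for $\xi\notin\cE$, the
two theorems show that $\ell/\pi$ is the least limiting value of
$|\Im s/\Re s|$ over the poles. Thus the list of radii determines $\ell$.}
\end{rem}

\subsection{Log-periodic terms}

We return to the operator $\cD=\bigoplus_Br_B(\xi)^{-1}D$.

\begin{cor}\label{logper}
Let $s_*$ be a non-real pole of $\zeta_\cL(\cdot,\xi)$ with
$\tilde f(s_*)\zeta_D(s_*)\neq0$. If $P(\Lambda)$ is any finite linear
combination of terms $\Lambda^\alpha(\log\Lambda)^m$, with
$\alpha\in\C\setminus\{s_*\}$ and integers $m\geq0$, then
\[
 \limsup_{\Lambda\to\infty}\ \Lambda^{-\Re s_*}\,
 \bigl|\Tr f(\cD/\Lambda)-P(\Lambda)\bigr|>0 .
\]
If $D$ is the Dirac operator of the round sphere $S^4$ and
$f(u)=e^{-u^2}$, this applies to every pole \eqref{chain} with $n$ large.
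For $\cP$ balanced and $\xi\notin\cE$, the heat trace
$\Tr\,e^{-\cD^2/\Lambda^2}$ therefore has no complete asymptotic expansion
in real powers of $\Lambda$ and logarithms, and no such expansion with
only finitely many non-real exponents.
\end{cor}

\proof
Suppose that the upper limit is zero. Then
\[
 \int_1^\infty\bigl(\Tr f(\cD/\Lambda)-P(\Lambda)\bigr)
 \Lambda^{-s-1}d\Lambda
\]
is holomorphic for $\Re s>\Re s_*$, and it is $o(1/\varepsilon)$ at
$s=s_*+\varepsilon$ as $\varepsilon\to0^+$. The trace vanishes to infinite
order at $\Lambda=0$. So this integral differs from \eqref{mellin} by an
entire function and by a rational function that is regular at $s_*$.
Hence \eqref{mellin} has no pole at $s_*$, which is a contradiction.

For the Gaussian, $\tilde f(s)=\frac12\Gamma(s/2)$ has no zeros. For $S^4$
one has $\zeta_D(s)=\frac43(\zeta(s-3)-\zeta(s-1))$, with $\zeta$ the
Riemann zeta function, see \cite{FKM}. For non-real $s$ with $\Re s<0$ we
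have $\zeta(s-1)\neq0$, and the functional equation gives
\[
 \frac{\zeta(s-3)}{\zeta(s-1)}
 =-\frac{(3-s)(2-s)}{4\pi^2}\,\frac{\zeta(4-s)}{\zeta(2-s)} .
\]
This tends to infinity as $\Re s\to-\infty$. Hence $\zeta_D(s_{N,n})\ne0$
for large $n$.
\endproof

For the packing $\cP_4$ of $3$-spheres, the two series of terms in the
expansion of \cite{FKM} can now be described as follows. The log-periodic
series is infinite for almost every $\xi$, when the spacetime is a round
$4$-sphere and the test function is Gaussian. In the other series, the
term of order $\Lambda^{4-2M}$ of a single Robertson--Walker spacetime is
multiplied by $\zeta_\cL(4-2M,\xi)$. This factor equals $1$ for $M=0$, and
\[
 \zeta_\cL(4-2M,\xi)=\frac1{\overline\zeta(2M)}\qquad(M\ge2).
\]
So these factors do not depend on $\xi$, and the constant term is not
changed by the packing. The Einstein--Hilbert factor $\zeta_\cL(2,\xi)$ is
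not determined by Theorem~\ref{values}.

\begin{rem}{\rm
When spheres are tangent, $\ell=0$ and $\Sigma$ has cusps. The operator
$K(w)$ then no longer concentrates on a finite set, so \eqref{Lw} fails.
The Apollonian gasket is a limit of the packings with group $[3,3,m]$,
whose chains of poles close up on the negative real axis as $m\to\infty$.
We do not know whether its zeta function has a non-real pole.}
\end{rem}

\end{document}
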